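\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\size}{size}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{The Sparsity Threshold for Countable SFT Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how sparse a two-dimensional shift space has to be for countability to lift to an SFT cover.
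Suppose that the $n \times n$ patterns of an effectively closed shift space have at most $b(n)$ nonzero symbols, and that $b(n) \log n / n$ tends to zero at a computable rate.
We construct an SFT cover in which every nonzero configuration has exactly one preimage and the zero configuration has countably many.
In particular, the cover is countable whenever the shift space is.
The condition is optimal: for every other density function $b$, some countable sofic shift of density $O(b)$, all of whose configurations have finite support, has no countable cover.
As an application, we characterize the two-dimensional gap width shifts whose effectively closed subshifts all have countable covers.
\end{abstract}

\section{Introduction}

A shift of finite type (SFT) consists of the colorings of $\Z^2$ that avoid finitely many patterns.
By forgetting part of each color we obtain a sofic shift, of which the SFT is a cover.
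The forgotten part certifies that the visible configuration is legal, and one would like to know how few certificates suffice.
The equal entropy cover problem of Weiss is one version of this question.
Another is due to T\"orm\"a~\cite{To20,To24}: which countable sofic shifts are \emph{countably covered}, that is, have a cover with countably many configurations?

T\"orm\"a showed in~\cite{To20} that some are not, by an argument that needs a periodic direction.
In~\cite{To24} he turned to sparse shift spaces, in which almost all symbols are $0$.
Without a periodic direction, he obtained countable covers for a family of gap width shifts, whose only constraint bounds the number of nonzero symbols in terms of their minimum distance.
This left open how to impose general constraints on the positions of the symbols, and whether a sparse sofic shift without a periodic direction can fail to be countably covered.

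Our first main result is that below a density of $n / \log n$ nonzero symbols per $n \times n$ square, every effectively closed constraint can be imposed with no ambiguity at all.
The cover that we construct is one-to-one, except over the zero configuration, whose fiber is countable.
The shift space itself need not be countable, and its configurations may have infinitely many nonzero symbols.
Even the soficness of such shift spaces is a substantial matter.
Destombes~\cite{De21} proved it for densities $n^\alpha$ with $\alpha < 1$, and Callard, Guillon, Paviet Salomon and Vanier~\cite{CGPV26} have recently placed his theorem in a general framework.
Both works use the fixed-point tilings of~\cite{DuRoSh12}, whose aperiodic hierarchy makes the cover uncountable.

Our second main result is that the threshold is exact.
All countable sofic shifts of density $O(b)$ are countably covered if and only if $b(n) \log n / n$ tends to zero at a computable rate.
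The computability of the rate cannot be dropped.
The counterexamples consist of finitely supported configurations, so they are of the kind that was missing in~\cite{To24}.

The construction replaces the global hierarchy by one that grows out of the nonzero symbols.
As in~\cite{De21}, the coordinates of these symbols travel through macrotiles of increasing size.
Here the macrotiles form finite triangles, and their wires become sparser from level to level.
Every choice made in building a level is recorded and passed on, and much higher levels reject all choices but one.

\section{Preliminaries}

\subsection{Definitions}

Throughout, $A$ is a finite alphabet containing $0$ and $1$, logarithms are binary, and distances are measured in the max norm.
Elements of $\Z^2$ are \emph{sites}, and two sites are \emph{adjacent} if they differ by $(\pm 1, 0)$ or $(0, \pm 1)$.
The \emph{points} of a configuration $x \in A^{\Z^2}$ are the sites $p$ with $x_p \neq 0$.
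The configuration without points is $\zero$.

A \emph{shift space} is a nonempty set $X \subseteq A^{\Z^2}$ defined by forbidding all translates of some finite patterns.
It is an \emph{SFT} if finitely many patterns suffice, and \emph{effectively closed} if a computably enumerable set suffices.
An \emph{SFT cover} of $X$ is an SFT $Y$ with a symbolwise surjection $\pi : Y \to X$, and $X$ is \emph{sofic} if it has one.
Sofic shifts are effectively closed.

A function $f : \N \to \N$ is \emph{upper semicomputable} if $\{(n,m) \mid f(n) < m\}$ is computably enumerable.
A sequence $r_n \geq 0$ tends to zero \emph{effectively} if there is a computable function $\nu$ such that $r_n < 1/j$ whenever $n \geq \nu(j)$.

\subsection{Previous work}

Let $f : \N \to \N$ be nondecreasing.
The \emph{gap width shift} $G_2(A,f)$ consists of the configurations with at most one point, and those that have at most $f(d)$ points, where $d$ is the least distance between two of their points.
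It is countable.

\begin{theorem}[\cite{To24}]
If $f$ is nondecreasing and upper semicomputable, and $f(n) < 2^{\sqrt n}$ for all large $n$, then $G_2(A,f)$ is countably covered.
\end{theorem}

\begin{theorem}[\cite{De21}]
Let $\alpha < 1$.
An effectively closed $X \subseteq \{0,1\}^{\Z^2}$ whose $n \times n$ patterns have at most $n^\alpha$ points is sofic.
\end{theorem}

Our proofs use neither of these, but they do use the following theorem of Kari.
A Wang tile set is \emph{NW-deterministic} if each tile is determined by its north and west colors.

\begin{theorem}[\cite{Ka92}]
\label{thm:kari}
From a Turing machine one can compute an NW-deterministic tile set that tiles the plane if and only if the machine does not halt on empty input.
\end{theorem}

\section{Sparse shifts}

\subsection{Definition and main results}

\begin{definition}
For a shift space $X$, let $b_X(n)$ be the largest number of points that a configuration of $X$ has in an $n \times n$ square.
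A \emph{density function} is a positive, nondecreasing, upper semicomputable function $b$ such that $b(kn) \leq k^2 b(n)$ for all $k, n \geq 1$.
A function $b$ is \emph{thin} if $b(n) \log n / n$ tends to zero effectively.
\end{definition}

If $X \neq \{\zero\}$ is effectively closed, then $b_X$ is a density function.
The functions $n^\alpha$ for $\alpha < 1$ and $n / (\log n \log \log n)$ are thin.
Our first main result is proved in Section~\ref{sec:proof}.

\begin{theorem}
\label{thm:main}
Let $X \subseteq A^{\Z^2}$ be effectively closed, with $b_X$ thin.
Then $X$ has an SFT cover in which every $x \in X \setminus \{\zero\}$ has exactly one preimage and $\zero$ has countably many.
\end{theorem}

\begin{corollary}
\label{cor:main}
Such an $X$ has an SFT cover of zero entropy, and it is countably covered if and only if it is countable.
If $Z$ is any SFT and $\phi : Z \to A^{\Z^2}$ is a block map, then $\phi^{-1}(X)$, if nonempty, has a countable-to-one SFT cover.
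\end{corollary}

\begin{proof}
Let $(Y, \pi)$ be given by the theorem.
The only invariant probability measure on $X$ is concentrated on $\zero$, so those on $Y$ are concentrated on a countable set and have zero entropy.
The second claim is immediate.
For the last one, take the cover $\{(z,y) \in Z \times Y \mid \phi(z) = \pi(y)\}$.
\end{proof}

Our second main result shows that no weaker density bound will do.

\begin{theorem}
\label{thm:sharp}
The following are equivalent for a density function $b$.
\begin{enumerate}
\item The function $b$ is thin.
\item Every countable effectively closed $X$ with $b_X = O(b)$ is countably covered.
\item Every sofic $X$ with $b_X = O(b)$, each of whose configurations has finitely many points, is countably covered.
\end{enumerate}
\end{theorem}

To see that our counterexamples are sofic, we need a by-product of the construction, which is proved in Section~\ref{sec:mod}.

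\begin{proposition}
\label{prop:critical}
Every effectively closed $X$ with $b_X(n) = O(n / \log n)$ has an SFT cover that is one-to-one over $X \setminus \{\zero\}$.
\end{proposition}

\subsection{Sofic shifts without countable covers}

An SFT can pass a linear amount of information across the border of a square.
A countable SFT can pass much less.

\begin{lemma}
\label{lem:bandwidth}
Let $Y$ be a countable SFT, and let $W(n)$ be the number of words of length $n$ that occur in its rows or columns.
Then $\log W(n) / n$ tends to zero effectively.
\end{lemma}

\begin{proof}
The rows and columns form a countable one-dimensional shift space, which has zero entropy.
The function $W$ is upper semicomputable, so given a rational $\varepsilon > 0$ we can search for an $m$ with $\log W(m) < \varepsilon m$.
For $n \geq m$ we then have $\log W(n) \leq \lceil n/m \rceil \varepsilon m \leq 2 \varepsilon n$.
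\end{proof}

We combine this with the familiar exchange argument for the mirror shift; see \cite{KaMa13,To24}.
Let $\cP$ be a set of pairs of integers $(d,t)$ with $d \geq 2$, $t \geq 1$ and $t \log d \leq d$, whose complement is computably enumerable.
For $(d,t) \in \cP$ and an array $w \in \{0, \ldots, d-1\}^{t \times t}$ with $w_{00} = 0$, put $n = 2dt$ and
\[
  F_w = \{ (2di + w_{ij}, 2dj) \mid 0 \leq i, j < t \} \subseteq [0,n)^2 .
\]
Consider the binary configuration whose points are $F_w \cup (F_w + (2n,0))$.
Its points are at distance at least $d$ from each other.
Let $X_\cP$ consist of the translates of all these configurations and the binary configurations with at most one point.

\begin{lemma}
\label{lem:mirror}
The set $X_\cP$ is a sofic shift.
If it is countably covered, then $\max \{ t \log d / d \mid (d,t) \in \cP \}$ tends to zero effectively as $d \to \infty$, where $\max \emptyset = 0$.
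\end{lemma}

\begin{proof}
A pattern with two points at distance $D$ can only come from one of the finitely many pairs with $d \leq D$.
Hence $X_\cP$ is an effectively closed shift space.
In a configuration with parameters $(d,t)$, an $s \times s$ square has at most $\min(2t^2, (s/d+1)^2)$ points, and at most one if $s \leq d$.
For $d \leq s \leq d^3$, the geometric mean of the two bounds is at most $3ts/d \leq 9 s / \log s$.
For $s > d^3$ we have $2t^2 \leq 2 s^{2/3}$.
By Proposition~\ref{prop:critical}, $X_\cP$ is sofic.

Let $Y$ be a countable cover, recoded so that its rules involve only adjacent sites.
Fix $(d,t) \in \cP$ and choose a preimage for each array $w$.
Suppose that the preimages for $w \neq w'$ agree on the ring of sites around $[0,n)^2$.
Exchanging the contents of the square shows that $F_w \cup (F_{w'} + (2n,0))$ is the set of points of a configuration of $X_\cP$.
This is impossible, since its two halves are not translates of each other.
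Thus $d^{t^2-1} \leq W(n+2)^4$.
Given $\varepsilon$, Lemma~\ref{lem:bandwidth} yields a computable bound on $d$ beyond which $(t^2-1) \log d \leq 12 \varepsilon dt$, and then $t = 1$ or $t \log d \leq 16 \varepsilon d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Corollary~\ref{cor:main} shows that 1 implies 2, and 2 clearly implies 3.
Assume 3, and let $\cP$ consist of all pairs as above with $t^2 \leq b(2dt)$.
For such a pair and $s < 2dt$ we have $t^2 \leq (4dt/s)^2 b(s)$, so that $(s/d+1)^2 \leq 25 b(s)$.
For $s \geq 2dt$ we have $2t^2 \leq 2b(s)$.
Hence $b_{X_\cP} = O(b)$, and $X_\cP$ is countably covered.

Given $n \geq 4$, put $\mu = \min(b(n), n / (2 \log n))$, $t = \lfloor \sqrt \mu \rfloor$ and $d = \lceil n / (2t) \rceil$.
Then $\sqrt n \leq d \leq n/t$ and $t \log d \leq n/(2t) \leq d$, so $(d,t) \in \cP$.
Moreover $t \log d / d \geq \mu \log n / (8n)$.
By Lemma~\ref{lem:mirror}, $\min(b(n) \log n / n, 1/2)$ tends to zero effectively.
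\end{proof}

\begin{example}
The condition $b_X(n) = o(n / \log n)$ does not suffice.
If the $e$th Turing machine halts ($e \geq 1$), let $n_e$ be its running time plus $3$.
Define
\[
  b(n) = \max \Big( 1, \, \sup_e \Big\lceil \frac{\min(n, n_e)}{e \log n_e} \Big\rceil \Big).
\]
Only terms with $e \leq n$ and $n_e \leq 2^n$ matter, so $b$ is a computable density function.
Multiplied by $\log n / n$, the $e$th fraction is at most $1/e$ for $n \geq 3$ and tends to zero.
Hence $b(n) = o(n / \log n)$.
But $b(n_e) \log n_e / n_e \geq 1/e$, so a computable rate of convergence would solve the halting problem.
Theorem~\ref{thm:sharp} gives a countable sofic shift of density $O(b)$ that is not countably covered.
\end{example}

\subsection{Gap width shifts}

\begin{corollary}
\label{cor:gap}
The following are equivalent for a nondecreasing upper semicomputable function $f$.
\begin{enumerate}
\item The sequence $f(n) (\log n)^2 / n^2$ tends to zero effectively.
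\item Every effectively closed subshift of $G_2(A,f)$ is countably covered.
\item Every sofic subshift of $G_2(A,f)$ is countably covered.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume 1 and let $0 < \varepsilon \leq 1$.
Suppose that a configuration of $G_2(A,f)$ has $m \geq \max(2, \varepsilon n / \log n)$ points in an $n \times n$ square.
Two of them are within distance $2n / \sqrt m \leq D$, where $D = \lceil 2 \sqrt{n \log n / \varepsilon} \rceil$.
For $n$ beyond a computable bound we get the contradiction
\[
  m \leq f(D) \leq \frac{\varepsilon^2 D^2}{37 (\log D)^2} < \frac{\varepsilon n}{\log n}.
\]
So $G_2(A,f)$ has thin density, and 2 follows from Corollary~\ref{cor:main}.
Clearly 2 implies 3.
To deduce 1 from 3, apply Lemma~\ref{lem:mirror} to the pairs with $2t^2 \leq f(d)$, and take $t = \lfloor \min(\sqrt{f(d)/2}, d / \log d) \rfloor$ whenever this is positive.
\end{proof}

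Proposition~13 of the arXiv version of~\cite{To24} asserts that $G_2(A,f)$ has a computable nonsofic subshift for every nondecreasing computable superlinear $f$.
Corollary~\ref{cor:gap} shows that this needs a stronger hypothesis.
The proof there selects $\lceil C n_C \log C \rceil$ distinct positions out of $O(n_C^2)$, which requires $f(C)$ to have order at least $(C \log C)^2$.

\section{Construction toolbox}

We collect here the tools for Theorem~\ref{thm:main}.
The first group is combinatorial, and the second consists of local rules.

\subsection{Triangles}

A \emph{triangle} is a set
\[
  \Delta(a_1,a_2,c) = \{ (u,v) \in \R^2 \mid u \geq a_1, \ v \geq a_2, \ u+v \leq c \}
\]
with \emph{size} $c - a_1 - a_2 \geq 0$.
The \emph{depth} of $(u,v)$ in it is $\min(u-a_1, v-a_2, c-u-v)$.
The \emph{hull} of a finite family is the least triangle containing its members, and its \emph{slack} is the size of the hull minus the sum of their sizes.
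Shrinking a member cannot decrease the slack, since moving one of its sides inward by $\delta$ moves that side of the hull by at most $\delta$.

A family is \emph{spread} if every finite subfamily with at least two members has nonnegative slack, and \emph{strictly spread} if these slacks are positive.
The members of a strictly spread family are disjoint, as one sees by shrinking two of them to a common element.

\begin{lemma}[Growing triangles]
\label{lem:grow}
Let $\cF$ be a finite strictly spread family with integer parameters, and let $w : \cF \to \N$.
One can compute, equivariantly under translations, another such family $\cF'$, such that every member of $\cF$ is contained in a member of $\cF'$, its \emph{parent}, and every $T \in \cF'$ has children and satisfies the following.
\begin{enumerate}
\item The size of $T$ is the sum of $\size R + 3w(R)$ over its children $R$.
\item Every child $R$ lies at depth at least $w(R)$ in $T$.
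\item If a triangle $\Delta$ has the same parameter $c$ as $T$ and meets each member of a set $\cC$ of children of $T$, then $\size \Delta \geq \sum_{R \in \cC} w(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{move} pushes one side of one member outward by $1$, which leaves the family spread.
It then takes a maximal subfamily of slack $0$ containing this member and replaces it by its hull.
By maximality the family is strictly spread again, and its total size has grown by $1$.
For each $R \in \cF$ and each of the three sides, make $w(R)$ moves on the member that currently contains $R$.
Resolve all choices lexicographically.
Items 1 and 2 follow.

For item 3, fix an element $z_R \in R$ for each $R \in \cF$.
For a current member $T$ and a nonempty set $\cC$ of its children, let $T(\cC)$ be the least triangle that has the same $c$ as $T$ and contains $z_R$ for all $R \in \cC$.
We claim that its size is at least the number of moves of the diagonal side made so far for members of $\cC$.
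Pushing a side preserves this.
Suppose that members $T_i$ are merged into $T$, and split $\cC$ accordingly into nonempty parts $\cC_i$.
The triangles $T_i(\cC_i) \subseteq T_i$ have nonnegative slack and lie in $T(\cC)$, so the claim is again preserved.
Now choose $z_R \in R \cap \Delta$.
\end{proof}

A \emph{discrete triangle} is a nonempty set $\{(i,j) \in \Z^2 \mid i \geq a_1, j \geq a_2, i+j < c\}$ with integer parameters.
Sizes, hulls and slacks are defined through $\Delta(a_1,a_2,c)$.
The \emph{hypotenuse} consists of the elements with $i+j = c-1$, whose number equals the size.
The members of a spread family of discrete triangles are disjoint.
We write $\Delta_n$ for the discrete triangle with parameters $(0,0,n)$, and consider three types of paths in it.
\begin{itemize}
\item Type 0 has steps $(1,0)$ and $(0,1)$, and ends on the hypotenuse.
\item Type 1 has steps $(-1,0)$ and $(-1,1)$, and ends at $i = 0$.
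\item Type 2 has steps $(0,-1)$ and $(1,-1)$, and ends at $j = 0$.
\end{itemize}
Permuting the coordinates $(i, j, n-1-i-j)$ permutes the types and preserves discrete triangles, sizes and hulls.

The case $s = 1$ of the next lemma is essentially the theorem of Ardila and Billey on lozenge tilings of holey triangles~\cite{ArBi07}; see~\cite{YaYu24} for holes of arbitrary size.
We also need to restrict the endpoints.
Our proof uses the filling process studied by Salo and Schabanel~\cite{SaSc22}.

\begin{lemma}[Routing]
\label{lem:route}
Let $\cH$ be a spread family of discrete triangles in $\Delta_n$, and let $S$ be a subset of the union of their hypotenuses.
Let $1 \leq s \leq n$, and let $E$ be a subset of the hypotenuse of $\Delta_n$ that contains one of any $s$ consecutive elements.
If $s > 1$, assume also that
\begin{enumerate}
\item[(a)] $\size H \geq 2s \max(1, |S \cap H|)$ for all $H \in \cH$, and
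\item[(b)] every discrete triangle $\Delta \subseteq \Delta_n$ that meets the hypotenuse of $\Delta_n$ has at least twice the total size of the members of $\cH$ that meet $\Delta$.
\end{enumerate}
Then there are disjoint paths of type 0, one from each element of $S$, that end in $E$ and meet $\bigcup \cH$ only where they start.
\end{lemma}

\begin{proof}
By Menger's theorem, it suffices to show that a set $Z \subseteq \Delta_n$ that meets all such paths has $|Z| \geq |S|$.
Let $B$ be the union of the hypotenuses of the members of $\cH$.
For any discrete triangle $\Delta$, the nonempty sets $H \cap \Delta$ form a spread family, so $|B \cap \Delta| \leq \sum_H \size(H \cap \Delta) \leq \size \Delta$.

Let $D$ be the line $i+j = n-s$ of $\Delta_n$.
If $s > 1$, then $\bigcup \cH$ lies strictly below $D$ by (a) and (b).
The \emph{shadow} of $z \in Z$ is $\{z\}$ if $z$ is below $D$.
Otherwise it is the set of elements of $D$ that are coordinatewise at most $z$, a nonempty interval of length at most $s$.
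Let $F$ be the union of $B \setminus S$ and all the shadows.
Regard its elements as triangles of size $1$, and repeatedly replace two triangles whose slack is at most $0$ by their hull.
The result is a disjoint family $\cG$ that covers $F$, with $\size \Delta \leq |F \cap \Delta|$ for all $\Delta \in \cG$.
If $(i+1,j)$ and $(i,j+1)$ are both covered, then they lie in the same member, because their slack is $0$, and that member contains $(i,j)$.
Hence each shadow lies in a single member, and from an uncovered position there is always a step to an uncovered position.

We claim that $S$ is covered.
If not, take an uncovered element of $S$ with $i+j$ maximal, and walk from it to $D$ along uncovered positions.
The walk avoids $Z$.
It enters no member of $\cH$, since it would then pass through a higher uncovered element of $B$, which would belong to $S$.
Its endpoint is in no shadow, so it can be continued to $E$ while avoiding $Z$, a contradiction.

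Let $\Delta \in \cG$ meet $S$, and let $z(\Delta)$ count the elements of $Z$ whose shadows lie in $\Delta$.
It remains to show that $z(\Delta) \geq |S \cap \Delta|$.
If $s = 1$ or $\Delta$ misses $D$, this follows from
\[
  |B \cap \Delta| \leq \size \Delta \leq z(\Delta) + |(B \setminus S) \cap \Delta| .
\]
Otherwise, let $h$ be the total size of the members of $\cH$ that meet $\Delta$.
Extending $\Delta$ to the hypotenuse and using (b), we get $2h - s \leq \size \Delta \leq s z(\Delta) + h$.
By (a), $s z(\Delta) \geq h - s \geq s |S \cap \Delta|$.
\end{proof}

The \emph{checksum} of a path is the sum in $\Z^2$ of its positions.

\begin{lemma}[Identifying and crossing paths]
\label{lem:paths}
\leavevmode
\begin{enumerate}
\item Fix a type, a subset of $\Delta_n$ and a list of pairs of endpoints.
If the pairs can be joined by disjoint paths of this type within the subset, then one such system of paths is the only one with its list of checksums.
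\item If $P$ and $Q$ lie on the hypotenuse and $P$ is not east of $Q$, then every path of type 2 from $P$ meets every path of type 1 from $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1 we may assume that the type is 0.
View each path as giving $i$ as a function of $i+j$, with increments in $\{0,1\}$.
Disjoint paths keep their order, which is therefore the order of their final positions.
The pathwise minimum of two systems is thus again a system.
So there is a least system, and every other one has a larger first coordinate in some checksum.

For item 2, the path from $Q$ is the graph of a function $j = \varphi(i)$.
Along the path from $P$, the quantity $j - \varphi(i)$ starts out nonnegative and drops by at most $1$ per step.
It cannot be positive in the column of $Q$ or on the row $j = 0$, so it takes the value $0$.
\end{proof}

\subsection{Processors}

We now run ordinary macrotiles, as in~\cite{DuRoSh12}, on top of a grid of variable width.

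\begin{example}[Processor layers]
\label{ex:proc}
A \emph{processor layer} has blank and nonblank sites, and the latter are partitioned into \emph{cells}.
Each site is marked with the sides of its cell on which it lies, and matching rules make every cell a product of two intervals.
Horizontally adjacent nonblank sites must have the same north and south marks, even in different cells, and similarly in the vertical direction.
As in the grid shift of~\cite{To24}, a diagonal of slope $1$ separates two colored regions of a cell, with the north and west sides on or above it and the other two sides on or below it.
Thus a cell is a finite square or contains a quadrant, and adjacent cells share a whole side.
A \emph{sheet} is a connected component of nonblank sites.
Its cells are all infinite, or all have the same side length $g$, called the \emph{mesh}.

Each cell carries a \emph{label} from a finite set, constant on its sites, so cells can be used as Wang tiles.
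With the labels we repeat the construction twice, grouping cells into square \emph{blocks} and blocks into square \emph{processors}.
A horizontal line separates two further colored regions of each cell, the lower one containing the bottom row.
Inside a block, the lower region gains one row from each cell to its east neighbor.
It has one row at the west side of the block and fills the cell at the east side.
A block of mesh $g$ therefore has exactly $g \times g$ cells.
In an infinite cell, either of the two lines may be missing.

In a square of $L \times L$ cells, labels can check any linear-time property of a fixed number of words of length $L$ written along the sides.
Indeed, the words can be brought to one side along rows and columns, turning at a diagonal, and a cellular automaton simulates a multitape Turing machine with constant delay.
Constant factors in time and space are absorbed by the set of labels.
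The labels are determined by the words.
We use this to give each processor a \emph{state}, a word with one letter per column of cells.
On each side it shows its own state and those of its four neighbors, or the fact that a neighbor is absent.
A finite processor can thus check a linear-time condition on the states within two steps of it.
\end{example}

An infinite processor of finite mesh could carry uncountably many states.
We exclude it using Kari's tile sets, an idea taken from~\cite{To20,To24}.

\begin{lemma}[Bounding processors]
\label{lem:limit}
Let $h : \N \to \N$ be computable.
One can add labels so that every processor of finite mesh is finite, while a processor of mesh $g$ and width at most $h(g)$ blocks can always be labeled.
In a finite processor, the new labels are determined by two words on its north and west sides, called its \emph{seed}.
\end{lemma}

\begin{proof}
By the recursion theorem we can define a computable sequence of machines $M_1, M_2, \ldots$ that have access to the sequence $V_1, V_2, \ldots$ of their own tile sets from Theorem~\ref{thm:kari}.
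Let $\tau(i)$ be the time needed to list $V_1, \ldots, V_i$.
The machine $M_i$ halts if and only if $V_i$ tiles a square of side $\max \{h(g) \mid g < \tau(i+1)\}$.
If $V_i$ did not tile this square, then $M_i$ would not halt and $V_i$ would tile the plane.
So $V_i$ tiles the square, $M_i$ halts, and $V_i$ does not tile the plane.

Let $i(g)$ be the largest $i$ with $\tau(i) \leq g$, or $1$ if there is none.
Each block checks, in time $O(g)$, that four words on its sides encode a tile of $V_{i(g)}$, and adjacent blocks of a processor must match.
An infinite processor would give a tiling of a quadrant, and hence of the plane.
The last claim follows from NW-determinism.
\end{proof}

Fix odd integers $g_k$, for $k \geq k_0$, that are computable in time polynomial in $k$ and satisfy
\begin{equation}
\label{eq:mesh}
  101 \leq g_k \leq 2k+3, \qquad |g_{k+1} - g_k| = 2 .
\end{equation}
A processor has \emph{level} $k$ if it has mesh $g_k$ and is $16^k$ blocks wide.
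It is then $L_k = 16^k g_k$ cells and $\ell_k = 16^k g_k^2$ sites wide, and $15 \ell_k \leq \ell_{k+1} \leq 17 \ell_k$.
Every finite processor checks that it has a level.

Different levels will not be aligned with each other.
To pass data between them, take two processor layers and mark some processors as \emph{ports}.
A port of level $k$ \emph{displays} a word $w$ of length $L_k/2$.
Its first letter is $\triangleright$, its last letter is $\triangleleft$, these occur nowhere else, and parity bits make consecutive letters distinct.
The cell $(i,j)$ of the port has the pair $(w_{\lfloor i/2 \rfloor}, w_{\lfloor j/2 \rfloor})$ in its label.

\begin{lemma}[Reading ports]
\label{lem:port}
Suppose that processors of finite mesh are finite.
There are local rules with the following properties.
\begin{enumerate}
\item Each finite port lies inside a finite processor of the other layer, which contains no other port.
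\item A processor of level $k+1$ can decide in linear time whether it contains a port and whether that port has level $k$.
If so, it can compute the displayed word and the exact position of the port inside it.
\item If each port lies in a processor of the next level, with at most one in each processor, then the rules can be satisfied in exactly one way.
\end{enumerate}
\end{lemma}

\begin{proof}
We require the sites of a port to be nonblank on the other layer, and not separated by a processor border there.
Each pair of columns of cells that shows one letter must contain a west side of a cell of the other layer, and likewise for rows and south sides.
One bit per site along the south and west sides of the port enforces this.
The processor around a finite port thus has finite mesh, and is finite.

Each cell copies into its label the pair displayed on the other layer at its southwest corner, or a blank if there is none.
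In a processor, these \emph{samples} must come from a word $\xi$ carried along the columns and a word $\eta$ carried along the rows.
That is, the sample of cell $(i,j)$ is $(\xi_i, \eta_j)$ if both letters are nonblank, and is blank otherwise.
Either both words are entirely blank, or in each of them the nonblank letters form one interval, made of a run of $\triangleright$, a \emph{body} without these two markers, and a run of $\triangleleft$, all nonempty.
Every letter of a port is sampled in both directions.
So every port in the processor contains all sampling sites in body rows and body columns, and there is at most one.
This proves items 1 and 3, since $g_{k+1} \leq 2 g_k$.

Collapsing the runs of $\xi$ gives the displayed word, whose length determines the level of the port.
Suppose that this is $k$, and that the port begins $o$ sites from the west side.
Column $i$ samples the letter with index $t(i) = \lfloor (i g_{k+1} - o) / (2 g_k) \rfloor$, and the processor finds $t(i)$ by counting runs.
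As $g_{k+1}$ and $2g_k$ are coprime, $o$ is the minimum of $i g_{k+1} - 2 g_k t(i)$ over the first $2 g_k$ columns with nonblank samples.
The vertical position is read from $\eta$ in the same way.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $X$ be effectively closed, with $b = b_X$ thin.
Since $b(n) = o(n^2)$, we have $\zero \in X$.
We first associate a canonical structure with each $x \in X$, and then give local rules that allow nothing else over $x \neq \zero$.
The objects involved are the following.
\begin{itemize}
\item Territories: nested triangles around the points of $x$ (Section~\ref{sec:terr}).
\item Sheets: one for each territory above the first level, with a hole for each child territory and three paths for each point (Section~\ref{sec:plan} and Figure~\ref{fig:sheet}).
\item Records: one for each point and level, describing the sheet and the paths of that point (Section~\ref{sec:plan}).
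\item Packets: the words carried along the paths, each made of the symbol at a point and all its records so far (Section~\ref{sec:rules}).
\end{itemize}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.65]
  \draw[fill=black!8] (0,0) -- (8,0) -- (0,8) -- cycle;
  \draw[fill=white] (1,1) -- (3,1) -- (1,3) -- cycle;
  \draw[very thick] (1.5,2.5) -- (1.5,4) -- (2.5,4) -- (2.5,5.5);
  \draw[very thick] (2.5,1.5) -- (4,1.5) -- (4,2.6) -- (5.4,2.6);
  \draw[thick,dashed] (5.4,2.6) -- (4.6,3.4) -- (0,3.4);
  \draw[thick,dashed] (2.5,5.5) -- (0,5.5);
  \draw[very thick,dotted] (2.5,5.5) -- (3.4,4.6) -- (3.4,0);
  \draw[very thick,dotted] (5.4,2.6) -- (5.4,0);
  \fill (1.5,2.5) circle (0.13);
  \fill (2.5,1.5) circle (0.13);
  \draw[fill=white] (2.35,5.35) rectangle (2.65,5.65);
  \draw[fill=white] (5.25,2.45) rectangle (5.55,2.75);
  \draw (3.4,3.4) circle (0.22);
\end{tikzpicture}
\caption{A sheet with one hole and two packets, not to scale. Paths of type 0 lead from the sources (dots) to the ports (squares). The paths of type 1 (dashed) and type 2 (dotted) make the two packets meet.}
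\label{fig:sheet}
\end{figure}

\subsection{The territories}
\label{sec:terr}

Put $N_k = 2^{16^k}$ and $\lambda_k = 3000 \ell_k$.
We choose the meshes so that $g_k \to \infty$ and
\begin{equation}
\label{eq:room}
  \lambda_k b(n) < n/2 \qquad \text{for all } k \geq k_0 \text{ and } n \geq N_k .
\end{equation}
To do so, run a machine that writes in unary, for $j = 1, 2, \ldots$, a bound beyond which $6000 (2j+3)^2 b(n) \log n < n$.
Let $\kappa(k)$ be the number of bounds written in $k$ steps, and choose $k_0$ with $\kappa(k_0) \geq 50$.
Let $g_k$ be the element of $\{2\kappa(k)+1, 2\kappa(k)+3\}$ that is congruent to $2k+1$ modulo $4$.
Then \eqref{eq:mesh} and \eqref{eq:room} hold.
We apply Lemma~\ref{lem:limit} to the computable function $h(g) = \max(\{1\} \cup \{16^k \mid g_k \leq g\})$.

Fix $x \in X$.
For each $k \geq k_0$ we construct a strictly spread family of triangles that covers the points of $x$, the \emph{territories} of level $k$.
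A territory $T$ containing $m(T)$ points will have size $\lambda_k m(T)$.
Start at level $k_0 - 1$ with the points themselves, as triangles of size $0$, and put $\lambda_{k_0-1} = 0$.

To construct level $k$, join two points if their distance is at most $N_k$.
The components of this graph are finite, since $b(n) = o(n)$.
By induction, the points of a territory of level $k-1$ lie in one component.
Apply Lemma~\ref{lem:grow} to the territories of each component, with
\[
  w(R) = (\lambda_k - \lambda_{k-1}) m(R) / 3 \geq \max(4 \size R, \, 900 \ell_k).
\]
A subfamily with members from different components has a hull of size $\sigma > N_k$, and its total size is at most $\lambda_k b(\sigma+1) < \sigma$ by \eqref{eq:room}.
Hence the whole family is strictly spread.
The same estimate shows that each territory has size less than $N_k$.
The children of a territory of level $k$, and in particular its points, lie at depth at least $900 \ell_k$ in it.

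\subsection{The sheets and their records}
\label{sec:plan}

Let $R = \Delta(a_1,a_2,c)$ be a territory of level $k \geq k_0$ with $m$ points, and write $\ell = \ell_k$.
Its \emph{origin} is $o = (a_1 + 50\ell, a_2 + 50\ell)$.
Put $n = n(R) = 3000m - 150$.
The \emph{slot} of $R$ with \emph{address} $(i,j) \in \Delta_n$ is the square of sites $o + \ell (i,j) + [0,\ell)^2$.
All slots lie at depth at least $49\ell$ in $R$.
Those on the hypotenuse have their southwest corners on the line $u+v = \gamma$, where $\gamma = c - 51 \ell$.
The \emph{wall} of $R$ is the set of sites on the boundary of $\Delta(o_1,o_2,\gamma)$.
It is covered by slots, has depth at most $51\ell$, and meets every connected set of sites that has elements both inside and outside it.

Let $R'$ be the parent of $R$, write $\ell' = \ell_{k+1}$, and translate so that the origin of $R'$ is $(0,0)$.
Put $\alpha_r = \lceil o_r / \ell' \rceil$ for $r = 1,2$, and $e = \lfloor (\gamma - \ell) / \ell' \rfloor$.
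Let $H(R)$ be the discrete triangle with parameters $(\alpha_1, \alpha_2, e+1)$.
For a discrete triangle $H$ with parameters $(a_1,a_2,c)$, let $H^\circ$ be its subset defined by $i > a_1$, $j > a_2$ and $i+j < c-2$.
The \emph{frame} $H \setminus H^\circ$ is connected and contains every position outside $H^\circ$ that is adjacent to $H^\circ$.
The \emph{hole} of $R$ is the union of the slots of $R'$ with addresses in $H(R)^\circ$.

\begin{lemma}
\label{lem:geom}
\leavevmode
\begin{enumerate}
\item We have $\ell' \cdot \Delta(\alpha_1,\alpha_2,e+1) \subseteq R$ and $\size H(R) \geq 80m$.
\item The hole contains all sites of depth at least $90\ell$ in $R$.
Its sites satisfy $u > o_1$, $v > o_2$ and $u+v < \gamma - \ell$.
\item Each slot of $R'$ on the hypotenuse of $H(R)$ contains a hypotenuse slot of $R$.
Choose the westmost one in each, and let $E(R)$ be the set of their addresses.
Then $E(R)$ contains one of any $40$ consecutive elements of the hypotenuse, and no two consecutive ones.
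\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $15 \ell \leq \ell' \leq 17 \ell$.
We have $(e+1) \ell' \leq \gamma + 16 \ell < c$ and
\[
  \ell' \size H(R) > (\gamma - \ell) - o_1 - o_2 - 2\ell' \geq (3000m - 186) \ell ,
\]
which gives item 1.
Item 2 follows from $(\alpha_r + 1) \ell' < a_r + 84 \ell$, $(e-1) \ell' > c - 86 \ell$ and $e \ell' \leq \gamma - \ell$.

For item 3, put $\theta = \gamma - e \ell' \in [\ell, \ell + \ell')$.
A square of side $\ell$ with its southwest corner on $u+v = \gamma$ fits in the given slot when its horizontal offset is between $\max(0, \theta - \ell' + \ell)$ and $\min(\theta, \ell' - \ell)$.
This interval has length at least $\ell$, so some slot of $R$ fits.
Successive chosen slots are more than $\ell' - \ell$ and less than $\ell' + \ell$ apart, and the extreme ones begin within $2\ell'$ of the lines $u = o_1$ and $v = o_2$.
\end{proof}

We now give each point of each territory $T$ its own \emph{port address} in $E(T)$.
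At level $k_0$ we do this in lexicographic order, which is possible since $|E(T)| \geq 80 m(T)$.

Let $T$ have level $k > k_0$, put $n = n(T)$, and let $\cH$ consist of the triangles $H(R)$ of its children.
By Lemma~\ref{lem:geom}(1), this is a spread family in $\Delta_n$.
The \emph{source address} of a point of $T$ is the address of the slot that contains its port slot of level $k-1$.
These addresses are distinct, and they form a set $S$ on the hypotenuses of the members of $\cH$.
We apply Lemma~\ref{lem:route} with $E = E(T)$ and $s = 40$.
Condition (a) is Lemma~\ref{lem:geom}(1).
For (b), suppose that $\Delta$ meets the hypotenuse, and meets members of $\cH$ of total size $h \geq 80$.
Scale it by $\ell_k$, place it at the origin of $T$, and push its diagonal side out by $50 \ell_k$.
Lemma~\ref{lem:grow}(3) gives $\size \Delta + 50 \geq 4h$, so $\size \Delta \geq 2h$.
We obtain disjoint paths of type 0 from the source addresses, and their ends are the port addresses of level $k$.

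The family $\cH$ remains spread if we add the port addresses as triangles of size $1$.
Indeed, a hull of size $\sigma$ that meets the hypotenuse contains at most $\lceil \sigma/2 \rceil$ of them, and by (b) the members of $\cH$ in it have total size at most $\lfloor \sigma/2 \rfloor$.
By symmetry, Lemma~\ref{lem:route} with $s = 1$ gives disjoint paths of type 1 from all port addresses that avoid $\bigcup \cH$, and likewise paths of type 2.

For each type in turn, we take the lexicographically first possible endpoints, and then the least system of Lemma~\ref{lem:paths}(1) among those that avoid $\bigcup \cH$, except where a path of type 0 starts.
The \emph{header} of $T$ consists of $n$, the first element of $S$ and the first valid seed of level $k$.
The \emph{descriptor} of a child $R$ consists of $H(R)$ and the first element of $S \cap H(R)$.
The \emph{record} of level $k$ of a point $p$ of $T$ lists
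\begin{itemize}
\item the position of $p$ relative to the origin of $T$, and its port address,
\item the header of $T$ and the descriptor of the child containing $p$, and
\item the endpoints and checksums of the three paths of $p$.
\end{itemize}
At level $k_0$ only the first item is present.
We call these the \emph{canonical} records for $x$.

All numbers in a record of level $k$ have $O(16^k)$ bits, so the record has a fixed format of $O(L_k)$ bits.
It depends only on the component of $p$ used at level $k+1$.
Hence there is an oracle algorithm $\mathcal{A}$ that, given $k$ and a configuration of $X$ with a point at $(0,0)$, halts and returns the canonical record of that point.

\subsection{The SFT $Y$}
\label{sec:rules}

The SFT $Y$ has a layer over $A$, onto which $\pi$ projects, and two processor layers, numbered $0$ and $1$, with the rules of Lemmas~\ref{lem:limit} and~\ref{lem:port}.
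A \emph{packet} of level $k$ consists of a nonzero symbol and one word in the format of a record for each level $k_0, \ldots, k$.
The $L_j$ grow geometrically, so a packet has $O(L_k)$ bits, and a port of level $k$ can display it over a fixed alphabet.

Processors of level $k_0$ are specially marked and are called \emph{base ports}.
They lie on layer $0$, contain no ports, are adjacent to no other processors, and have fixed contents apart from their displays.
For $x \in X$, let $\Phi(x)$ be the arrangement that has a base port in the port slot of level $k_0$ of each point, displaying its symbol and canonical record.
By compactness, $\Phi$ is a block map.
For a large $\rho$, we require every $\rho \times \rho$ pattern of the $A$-layer and the marked sites to occur in $(x, \Phi(x))$ for some $x \in X$.
Then, in any $y \in Y$, the base ports correspond bijectively to the points of $\pi(y)$ and display their true symbols and relative positions.
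If $\pi(y) \in X$, then they are arranged as in $\Phi(\pi(y))$.

Every other finite processor must have a level $k > k_0$.
It is a \emph{source} if it contains a port, which must then have level $k-1$.
Its state encodes, in a unique way, the data in the following rules.

\begin{enumerate}
\item[(R1)] \emph{Addresses.}
It holds a header, with $n < N_k$, and an address in $\Delta_n$.
The seed in the header is its own seed.
Its four neighbors, if present, have the same header and correspondingly shifted addresses.
The addresses define the origin of the sheet.

\item[(R2)] \emph{Shape.}
It may hold a descriptor, that is, a discrete triangle $H \subseteq \Delta_n$ and an address on the hypotenuse of $H$.
Its own address is then in the frame of $H$, and its neighbors in the frame hold the same descriptor.
A neighbor is absent exactly when its address would be outside $\Delta_n$, or in $H^\circ$ for the descriptor held.
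Every source holds a descriptor.
A processor whose address is the one named in its header or descriptor is a source.

\item[(R3)] \emph{Paths.}
It lies on at most one path of each type, and names its predecessor and successor on that path, which must confirm this.
A diagonal step is checked through the common neighbor to the south and west, which must be present.
Paths of type 0 start exactly at the sources, and the processors where they end are exactly the ports.
Paths of types 1 and 2 start exactly at the ports.
Paths end exactly on the appropriate side of $\Delta_n$.
They avoid processors with descriptors, except where a path of type 0 starts.

\item[(R4)] \emph{Packets.}
A source appends a record of level $k$ to the packet that it reads.
The result is carried unchanged along its three paths and is displayed by its port.
The new record must be true.
The source checks the header and descriptor.
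It also checks the position of the point, using its own address, the previous record and Lemma~\ref{lem:port}(2).
The endpoints check their addresses, and the checksums are verified by running sums along the paths.

\item[(R5)] \emph{Common parent.}
If its address satisfies $i+j \geq n-2$, then all its sites are nonblank on the other layer.

\item[(R6)] \emph{Views.}
On a path of type 1 or 2 whose packet has position $p$, it stores a set of pairs $(q-p, a)$.
These come from the packets, with position $q$ and symbol $a$, that the path meets on paths of the other of these two types, at this processor or later, and that satisfy $\|q-p\|_\infty \leq k$.
At a port, the union of the two sets defines a pattern on $[-k,k]^2$, with $0$ at all other sites.
This is the \emph{view} of the port.

\item[(R7)] \emph{Tests.}
A port enumerates forbidden patterns of $X$ for $k$ steps, and none of them may occur in its view.
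For each $j \in [k_0, k]$ it also runs $\mathcal{A}$ for $k$ steps on input $j$, with the view as oracle.
If $\mathcal{A}$ halts without a query outside the view, then its output must be the record of level $j$ in the packet.
\end{enumerate}

A state has $O(L_k)$ bits.
The rules require a bounded number of copies, comparisons, additions and multiplications by $\ell_k$ or $\ell_{k-1}$, each taking time $O(L_k)$, and computations of length polynomial in $k$.
So they can be implemented as in Example~\ref{ex:proc}.
This completes the definition of $Y$.

\subsection{Every configuration of $X$ has a preimage}

Let $x \in X$.
Place the base ports as in $\Phi(x)$.
For each territory $T$ of level $k > k_0$, put a processor on layer $(k - k_0) \bmod 2$ in every slot of $T$ outside the holes of its children.
Give these processors the header, descriptors, paths and records of Section~\ref{sec:plan}.
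They form a connected set, since one can move west and south to the address $(0,0)$, following a frame to its southwest corner whenever a hole is in the way.
Call the result the \emph{drawing} of $x$.

Different sheets of one layer neither overlap nor touch.
This is clear if their territories are disjoint.
Otherwise their levels differ by at least two.
The smaller one then lies at depth at least $900\ell$ in a child $R$ of the larger territory, where $\ell$ is the slot width of $R$, and so it is well inside the hole of $R$.
The same applies to base ports.

A port lies in a source of the parent sheet, so the rules of Lemma~\ref{lem:port} can be satisfied.
Rules (R1)--(R4) hold by construction.
Every site of a territory outside its hole belongs to the parent sheet, so (R5) follows from Lemma~\ref{lem:geom}(2).
All points within distance $k$ of a point $p$ lie in its territory of level $k$.
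By Lemma~\ref{lem:paths}(2), the view of its port is therefore the true pattern of $x$ around $p$, and (R7) holds.
Thus the drawing belongs to $Y$.

We note one more consequence of Lemma~\ref{lem:geom}(2).
In a drawing, the wall of a territory of level $k > k_0$ lies in the sheet of that territory and also in the sheet of its parent.
Hence \emph{both layers are occupied along the wall}.

\subsection{Drawings are the only preimages of nonzero configurations}

\begin{lemma}
\label{lem:packets}
Let $y \in Y$.
For each $k \geq k_0$, following the packets gives a bijection between the points of $\pi(y)$ and the ports of level $k$, and each packet gives the true symbol and position of its point.
Every sheet of finite processors contains a port.
If the ports of level $k$ of two points lie in one sheet, then so do their ports of level $k+1$.
\end{lemma}

\begin{proof}
The first claim holds for $k_0$.
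By Lemma~\ref{lem:port}, the ports of level $k$ correspond bijectively to the sources of level $k+1$.
The paths of type 0 match these with the ports of level $k+1$, and (R4) keeps the positions correct.

Consider a sheet of level above $k_0$.
If it has all addresses of $\Delta_n$, then the one named in its header is a source.
Otherwise some processor holds a descriptor.
Its whole frame is then present, and the address that it names is a source.
In both cases the sheet has a port.
By (R2) it has all addresses with $i+j \geq n-2$.
These processors form a connected set containing all its ports, and by (R5) this set is covered by a single sheet of the other layer.
\end{proof}

Let $y \in Y$, and suppose that $x = \pi(y)$ has a point $p$.
Let $P_k$ be the set of points whose ports of level $k$ lie in the same sheet as that of $p$.
These sets increase with $k$.
Let $P$ be their union, and obtain $x'$ from $x$ by erasing all points outside $P$.

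\emph{The configuration $x'$ is in $X$, and its records are canonical.}
Let $q \in P$.
For large $k$, Lemma~\ref{lem:paths}(2) shows that the view of its port of level $k$ contains exactly the points of $P_k$ within distance $k$ of $q$.
So these views converge to the translate of $x'$ centered at $q$.
A forbidden pattern of $x'$ would eventually be found in (R7), whence $x' \in X$.
For a fixed level $j$, the algorithm $\mathcal{A}$ halts on this translate after finitely many queries.
For large $k$, the port of level $k$ carries out the same computation.
Records are never altered, so the record of level $j$ of $q$ is the canonical one for $x'$.

\emph{The sheets of the points of $P$ are those of the drawing of $x'$.}
Fix a level $k > k_0$.
The layers alternate, so the sheets of this level lie on the correct layer.
The records are both true and canonical, so the sheet of a point of $P$ has the origin and header of its territory.
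Points in one sheet therefore belong to one territory.
Conversely, the paths of two points of one territory meet by Lemma~\ref{lem:paths}(2), so they lie in one sheet.

Consider the sheet of a territory $T$.
By (R2), every descriptor that occurs in it is held by its entire frame, including a source, and hence it appears in a record.
So the descriptors are exactly those of the children of $T$.
The set of addresses outside the triangles $H(R)^\circ$ is connected and contains the sources, and (R2) forces the sheet to consist of precisely these addresses.
The paths have the canonical endpoints and checksums, so they are the canonical paths by Lemma~\ref{lem:paths}(1).
This determines all states and seeds.

\emph{There is nothing else in $y$.}
The walls of the territories of $x'$ around $p$ eventually enclose any given site, since $p$ has depth at least $900 \ell_k$ at level $k$.
Every unbounded connected set of sites therefore meets one of these walls, and there both layers are occupied by the sheets just found.
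In particular, $y$ has no infinite processor.
For any point $q$ of $x$, the union of its sheets is connected, because consecutive sheets overlap in a port, and it is unbounded.
So one of its sheets is a sheet of a point of $P$, and $q \in P$.
Thus $x = x' \in X$.

By Lemma~\ref{lem:packets} there are no further sheets, and the base ports are given by $\Phi(x)$.
All remaining labels are determined, by Example~\ref{ex:proc} and Lemmas~\ref{lem:limit} and~\ref{lem:port}(3).
Hence $y$ is the drawing of $x$.
As $\zero \in X$, we have also shown that $\pi(Y) = X$.

\subsection{The fiber of $\zero$ is countable}

Suppose that $\pi(y) = \zero$.
By Lemma~\ref{lem:packets}, $y$ has no finite processors, and by Lemma~\ref{lem:limit} it has no finite cells.
Every cell contains a quadrant, so there are at most four cells on each layer.
A cell is determined by its label and by the positions of its sides, its diagonal and its horizontal line, each of which is an integer or is missing, together with the color of an undivided region.
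The only other data are the bits along the sides of ports, and these change only at borders of cells.
So there are countably many choices for $y$, and Theorem~\ref{thm:main} is proved.

\subsection{A modification}
\label{sec:mod}

We now prove Proposition~\ref{prop:critical}.
Suppose that $b(n) = O(n / \log n)$.
Take $k_0 = 50$, let $g_k$ alternate between $101$ and $103$, and put $N_k = 2^{C \cdot 16^k}$ with $C$ so large that \eqref{eq:room} holds.
Numbers in records still have $O(16^k)$ bits.
Omit the labels of Lemma~\ref{lem:limit} and the seeds.

Apart from counting the preimages of $\zero$, we used that lemma only to see that a processor containing a finite port is finite.
We enforce this directly.
The body rows of the word $\eta$ in such a processor form a horizontal band of finite height.
Require the band to be cut into consecutively numbered squares, starting with number $1$ at the west side.
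The last square may be truncated by the east side, and no number may exceed $20$.
This makes the processor finite.
In a drawing it can be done in exactly one way, since $\ell_{k+1} \leq 17 \ell_k$.
The rest of the proof is unchanged, and gives a cover that is one-to-one over $X \setminus \{\zero\}$.

\section{Open problems}

Theorem~\ref{thm:sharp} settles which density bounds guarantee a countable cover in the plane.
It does not classify individual shift spaces above the threshold, where the gap width shifts of~\cite{To24} show that countable covers may still exist.
Lemma~\ref{lem:bandwidth} suggests a possible criterion.

\begin{question}
Let $X$ be a sofic shift whose configurations have finitely many points each.
If $X$ has an SFT cover whose rows and columns have zero entropy, is it countably covered?
\end{question}

Our territories are finite because the points are too few to form an infinite chain with bounded steps.
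This fails at the corresponding density in higher dimensions.

\begin{question}
Let $d \geq 3$, and let $X \subseteq A^{\Z^d}$ be countable and effectively closed, with at most $b(n)$ points in each cube of side $n$.
If $b(n) \log n / n^{d-1}$ tends to zero effectively, is $X$ countably covered?
\end{question}

Finally, Corollary~\ref{cor:main} lifts zero entropy only for sparse shift spaces.
The general problem, recalled in~\cite{To24}, is not resolved here.

\begin{question}
Does every two-dimensional sofic shift of zero entropy have an SFT cover of zero entropy?
\end{question}

\end{document}
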